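\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\binder}{\mathord{\downarrow}}
\newcommand{\at}{\mathord{:}\,}
\newcommand{\A}{\mathsf{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Hl}{\mathsf{HL}}
\newcommand{\trans}{\mathsf{Trans}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\pat}{\Box\binder\Box}
\newcommand{\frag}{\Hl_m(@,\allowbreak\binder,\allowbreak\E,\allowbreak
  \Diamond^-,\allowbreak\trans,\allowbreak\sqsubseteq)\setminus\pat}

\title{A Short Decidability Proof for Hybrid Logic with Binders,
Transitivity and Relation Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

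\begin{document}
\maketitle

\begin{abstract}
Cialdea Mayer proved that satisfiability is decidable for multi-modal
hybrid logic with the converse and global modalities, transitivity and
inclusion assertions, and a restricted use of the binder. Her proof is
a tableau calculus whose termination and completeness require a long
analysis of blocking.

This work gives a short, self-contained proof. A satisfiable input has
a model that consists of a few copies of some propositional valuations,
joined by all the edges that its boxes permit. The same construction
gives models of exponential size, lowers the upper bound from
\textsc{2-NExpTime} to the optimal \textsc{ExpTime}, and yields a
terminating, sound and complete tableau calculus with a single, static
blocking condition.
\end{abstract}

\section{Introduction}

Hybrid logic adds to modal logic the means to refer to individual
states \cite{handbook}. A \emph{nominal} names a fixed state, the
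\emph{satisfaction operator} $@$ moves the evaluation to a named state,
and the \emph{binder} $\binder$ stores the current state in a variable.
One may further add the converse and global modalities ($\Diamond^-$
and $\E$, with their duals) and, as in description logics, assertions
that a relation is transitive ($\trans$) or is included in another one
($\sqsubseteq$).

Unrestricted use of the binder makes satisfiability undecidable
\cite{roadmap}. Ten Cate and Franceschet \cite{tCF} traced this to the
pattern $\pat$: a binder that is in the scope of a universal operator
and has another one in its own scope. Without that pattern, and without
assertions, they obtained a \textsc{2-ExpTime} bound by a translation
into guarded first-order logic. Cerrito and Cialdea Mayer
\cite{CC11,CC13} then gave tableau procedures for this case.

Assertions obstruct the translation, because the guarded fragment with
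transitivity is undecidable \cite{guards}. It is decidable when
transitive relations occur only in guards \cite{ST}, but inclusion
assertions violate this condition. Cialdea Mayer \cite{CM} proved that
the fragment with both kinds of assertions, denoted by $\frag$, is
nevertheless decidable. She extended the calculus of \cite{CC13},
showed it to be terminating, sound and complete, and derived a
\textsc{2-NExpTime} bound.

The present work proves this result by a variant of filtration. After
preprocessing, the binder occurs only in a formula that has no
universal operators, and the boxes have become conditions on the
valuations at the two ends of an edge. Extra edges cannot falsify such
a formula, so we may add \emph{every} edge that the conditions permit.
The resulting relations satisfy the assertions automatically. What
remains of the power of the binder is the ability to tell states apart,
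as in $\A\binder x.\Diamond_r\neg x$, which ordinary filtration does
not preserve. But a formula with $k$ variables remembers at most $k$
states, so $k+1$ copies of each valuation are enough. No earlier result
is used, except for the \textsc{ExpTime} lower bound.

Section~\ref{logic} introduces the logic and states the theorem, and
Sections~\ref{preprocess} and~\ref{models} prove it.
Section~\ref{calculus} derives a tableau calculus, whose properties are
verified in the Appendix. Section~\ref{examples} gives two examples,
Section~\ref{comparison} discusses the origin of the techniques, and
Section~\ref{concl} contains some final remarks.

\section{Syntax and semantics}\label{logic}

The language has \emph{letters} $p,q,\dots$, \emph{nominals}
$a,b,\dots$, \emph{variables} $x,y,\dots$ and \emph{relation symbols}
$r,s,\dots$. A \emph{relation} $R$ is a symbol $r$ or its converse
$r^-$, and $(r^-)^-=r$. Formulae are taken in negation normal form:
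\[
F::=\ell\mid\neg\ell\mid F\wedge F\mid F\vee F\mid\Diamond_RF\mid
\Box_RF\mid\E F\mid\A F\mid u\at F\mid\binder x.F
\]
Here $\ell$ is a letter, nominal or variable, $u$ is a nominal or
variable, and $u\at F$ stands for $@_uF$. The formulae $\ell$ and
$\neg\ell$ are \emph{literals}, and are regarded as having no proper
subformulae. A formula is \emph{ground} if it has no free variables.
We write $F[a/x]$ for the result of replacing the free occurrences of
$x$ by $a$.

An \emph{interpretation} $\M$ has a non-empty set of states, and
assigns a set of states to each letter, a state to each nominal, and a
binary relation to each relation symbol. The relation $r^-$ is
interpreted as the converse of $r$. An \emph{assignment} $\sigma$ maps
variables to states, and $\sigma^w_x$ is $\sigma$ with the value of $x$
changed to $w$. A nominal or variable is true just at the state it
denotes, and letters and Boolean connectives are read as usual.
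Moreover, $\M_w,\sigma\models F$ holds as follows:
\begin{itemize}
\item for $F=\Diamond_RG$ ($\Box_RG$), if $\M_v,\sigma\models G$ for
some (every) $v$ with $wRv$;
\item for $F=\E G$ ($\A G$), if $\M_v,\sigma\models G$ for some (every)
state $v$;
\item for $F=u\at G$, if $\M_v,\sigma\models G$ for the state $v$
denoted by $u$;
\item for $F=\binder x.G$, if $\M_w,\sigma^w_x\models G$.
\end{itemize}
All these operators are \emph{monotone}: truth in $\M$ is preserved
when a subformula is replaced by a formula that it implies throughout
$\M$.

An \emph{assertion} is either $\trans(r)$, stating that $r$ is
transitive, or $R\sqsubseteq S$, stating that $R$ is included in $S$.
For a ground formula $F$ and a finite set $\calA$ of assertions,
$\{F\}\cup\calA$ is \emph{satisfiable} if $F$ is true at some state of
some model of $\calA$.

The \emph{universal operators} are $\Box_R$ and $\A$, and a formula
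without them is \emph{existential}. An input $\{F\}\cup\calA$ belongs
to $\frag$ if every binder of $F$ that lies in the scope of a universal
operator has an existential scope.

\begin{theorem}\label{main}
Satisfiability in $\frag$ is decidable, and is in fact
\textsc{ExpTime}-complete. A satisfiable input of size $n$ has a model
with $2^{O(n^2)}$ states.
\end{theorem}

From now on we fix such an input, of size $n$, and consider only the
relation symbols that occur in it. We call $r$ and $r^-$
\emph{transitive} if $\trans(r)\in\calA$. Let $\le$ be the least
preorder on relations such that $R\le S$ and $R^-\le S^-$ whenever
$R\sqsubseteq S$ is in $\calA$. If $R\le S$, then $R$ is included in
$S$ in every model of $\calA$.

\section{The preprocessing step}\label{preprocess}

Preprocessing separates the binders from the universal operators. The
boxes are replaced by constraints of a very simple form.

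\begin{definition}
A \emph{constraint} is a triple $(p,R,q)$, where $p$ and $q$ are
letters and $R$ is a relation. An interpretation \emph{respects} a set
$C$ of constraints if, for each $(p,R,q)\in C$, the letter $q$ is true
at all $R$-successors of the states where $p$ is true.

For a ground formula $H$, a \emph{solution} of $(H,C)$ is a model of
$\calA$ that respects $C$ and makes $H$ true at every state. The pair
$(H,C)$ is \emph{normal} if $H$ is existential and:
\begin{enumerate}
\item[(C1)] if $(p,S,q)\in C$ and $R\le S$, then $(p,R,q)\in C$;
\item[(C2)] if $(p,R,q)\in C$ and $R$ is transitive, then there is a
letter $p'$ such that $(p,R,p')\in C$ and $(p',R,q)\in C$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{normal}
One can compute in polynomial time a normal pair $(H,C)$, with $H$ of
size $O(n)$ and with $O(n^2)$ letters in all, that has a solution if
and only if $\{F\}\cup\calA$ is satisfiable. Every solution makes $F$
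true at some state.
\end{lemma}

\begin{proof}
Start with $H=o\at F$, for a fresh nominal $o$, and $C=\emptyset$. We
rewrite this pair, and check for each step that
\begin{enumerate}
\item[(a)] a solution of the old pair becomes a solution of the new one
when the fresh symbols are suitably interpreted;
\item[(b)] a solution of the new pair is a solution of the old one.
\end{enumerate}

\emph{Outer binders.} As long as some binder is outside the scope of
all universal operators, take an outermost such occurrence $\binder
x.G$ and replace it by $b\wedge G[b/x]$, with $b$ a fresh nominal. The
new subformula implies the old one, so (b) holds by monotonicity.

For (a), note that only $\wedge$, $\vee$, $\Diamond_R$, $\E$ and
satisfaction operators lie above the occurrence. Follow the evaluation
of $H$ down towards it, fixing a true disjunct at each $\vee$ and a
witness at each $\Diamond_R$ and $\E$. If a chosen disjunct leads away
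from the occurrence, interpret $b$ arbitrarily. Otherwise we reach a
single state, at which $\binder x.G$ is true, and we let $b$ name that
state. In both cases the new $H$ is true, and it is true everywhere
because it begins with $o\at$.

These steps do not create the pattern $\pat$. When they are finished,
every binder has an existential scope. Hence every subformula $\A G$ or
$\Box_QG$ lies outside all binders, and is ground. We now remove these
subformulae one at a time, always choosing one whose $G$ is
existential. This keeps the remaining ones outside all binders.

\emph{Global modalities.} Replace $\A G$ by $o\at p$, with $p$ a fresh
letter, and add the conjunct $(o\at\neg p)\vee G$ to $H$. For (a),
interpret $p$ as $\A G$. For (b), the new conjunct is true everywhere,
so $o\at p$ implies $\A G$ and monotonicity applies.

\emph{Boxes.} Take fresh letters $q$ and $p_S$, one for each relation
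$S$. Replace $\Box_QG$ by $p_Q$, add the conjunct $\neg q\vee G$ to
$H$, and add to $C$ all the constraints
\[
\begin{array}{ll}
(p_S,R,q)&\text{with } R\le S,\\
(p_S,R,p_T)&\text{with } R\le T\le S\text{ and $T$ transitive.}
\end{array}
\]
For (a), interpret $q$ as $G$ and $p_S$ as $\Box_SG$. Constraints of
the first kind are clearly respected. For the second kind, if $wRv$ and
$vTv'$, then $wTv'$ and so $wSv'$. Thus $\Box_SG$ at $w$ gives
$\Box_TG$ at $v$. For (b), the constraint $(p_Q,Q,q)$ and the new
conjunct show that $p_Q$ implies $\Box_QG$, and monotonicity applies.

The added constraints satisfy (C1), since $\le$ is a preorder. For (C2),
take $p'=p_R$ for the first kind and $p'=p_T$ for the second. So the
final pair is normal. There are at most $n$ steps. Each adds $O(n)$
letters, and lengthens $H$ only by a constant, since $G$ is moved and
not duplicated.
\end{proof}

\section{Models built from types}\label{models}

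Fix the normal pair $(H,C)$ of Lemma~\ref{normal}. Let $P$ be the set
of letters and nominals that occur in it, and let $x_1,\dots,x_k$ be
the variables of $H$.

A \emph{type} is a subset of $P$, and it is \emph{named} if it contains
a nominal. The type $\tp(w)$ of a state $w$ consists of the members of
$P$ that are true at $w$. A set $X$ of types is \emph{admissible} if
each nominal of $P$ belongs to exactly one type in $X$. The types
realized in any interpretation form an admissible set. For types $t$
and $t'$, we write
\[
t\to_Rt'\quad\text{if, for all }(p,R,q)\in C,\quad
p\in t\text{ implies }q\in t'.
\]

\begin{definition}
For admissible $X$, the interpretation $\M(X)$ has one state $(t,0)$
for each named $t\in X$, and $k+1$ states $(t,0),\dots,(t,k)$ for each
other $t\in X$. A member of $P$ is true at $(t,i)$ if and only if it
belongs to $t$, and
\[
(t,i)\,R\,(t',j)\quad\text{if and only if}\quad
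t\to_Rt'\ \text{ and }\ t'\to_{R^-}t.
\]
\end{definition}

This is an interpretation: each nominal of $P$, such as $o$, is true at
exactly one state, and the clause for $r^-$ defines the converse of
$r$. Symbols outside $P$ are interpreted arbitrarily.

\begin{lemma}\label{frame}
$\M(X)$ respects $C$ and is a model of $\calA$.
\end{lemma}

\begin{proof}
It respects $C$ by definition. If $R\sqsubseteq S$ is in $\calA$, then
by (C1) $\to_R$ is included in $\to_S$ and $\to_{R^-}$ in $\to_{S^-}$.
Hence $R$ is included in $S$.

Let $R$ be transitive and $t\to_Rt'\to_Rt''$. If $(p,R,q)\in C$ and
$p\in t$, then the letter $p'$ of (C2) is in $t'$, and so $q\in t''$.
Thus $\to_R$ is a transitive relation. The same holds for $\to_{R^-}$,
and therefore for $R$ in $\M(X)$.
\end{proof}

The next lemma is the only place where binders under universal
operators have to be dealt with. It does not assume that $\N$ is a
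model of $\calA$.

\begin{lemma}\label{copy}
Let $X$ be admissible, and let $\N$ be an interpretation that respects
$C$ and realizes only types in $X$. If $H$ is true at some state of
type $t$ in $\N$, then it is true at every state of type $t$ in
$\M(X)$.
\end{lemma}

\begin{proof}
Let $w,\sigma$ be a state and an assignment in $\N$, and let
$w',\sigma'$ be a state and an assignment in $\M(X)$. Write
$(w,\sigma)\sim(w',\sigma')$ if
\[
w\mapsto w',\quad\sigma(x_1)\mapsto\sigma'(x_1),\quad\dots,\quad
\sigma(x_k)\mapsto\sigma'(x_k)
\]
is a well-defined injective map that preserves types. We first observe:
\begin{itemize}
\item[$(*)$] if $(w,\sigma)\sim(w',\sigma')$, then for every state $v$
of $\N$ there is a state $v'$ with $(v,\sigma)\sim(v',\sigma')$.
\end{itemize}
If $v=\sigma(x_i)$, take $v'=\sigma'(x_i)$. Otherwise we need a state
of type $\tp(v)$ that differs from all the $\sigma'(x_i)$. If $\tp(v)$
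is not named, one of its $k+1$ copies will do. If it is named, then $v$
is the only state of that type in $\N$. So no $\sigma(x_i)$, and hence
no $\sigma'(x_i)$, has that type, and its single copy will do.

We now show, by induction on the subformulae $G$ of $H$, that
\[
(w,\sigma)\sim(w',\sigma')\ \text{ and }\ \N_w,\sigma\models G
\quad\text{imply}\quad\M(X)_{w'},\sigma'\models G.
\]
\begin{itemize}
\item Literals are preserved because types and equalities are. The
cases of $\wedge$ and $\vee$ are immediate.
\item For $\binder x.G'$, use
$(w,\sigma^w_x)\sim(w',(\sigma')^{w'}_x)$. For $x\at G'$, use
$(\sigma(x),\sigma)\sim(\sigma'(x),\sigma')$.
\item For $\E G'$, $a\at G'$ and $\Diamond_RG'$, let $v$ be a witness
in $\N$ and take $v'$ from $(*)$. By induction $G'$ holds at $v'$ under
$\sigma'$, which settles $\E G'$. For $a\at G'$ we have
$a\in\tp(v)=\tp(v')$, so $a$ names $v'$. For $\Diamond_RG'$ we have
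$wRv$ and $vR^-w$. Since $\N$ respects $C$, this gives
$\tp(w)\to_R\tp(v)$ and $\tp(v)\to_{R^-}\tp(w)$. Hence $w'Rv'$.
\end{itemize}
There are no other cases, as $H$ is existential. Finally, if $w$ and
$w'$ both have type $t$, apply the claim to the ground formula $H$ and
the constant assignments with values $w$ and $w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $(H,C)$ has a solution $\N$, and let $X$ be the set of
types realized in $\N$. By Lemmas~\ref{frame} and~\ref{copy}, $\M(X)$
is also a solution, and it has at most $(k+1)2^{|P|}=2^{O(n^2)}$
states. With Lemma~\ref{normal}, this proves the bound on models, and
with it decidability.

For the time bound, we try each admissible set $Y$ that consists of
named types only. Start with $X=Y\cup\{t\mid t\text{ is not named}\}$.
While $H$ is false at some state $(t,i)$ of $\M(X)$, abandon $Y$ if $t$
is named, and delete $t$ from $X$ otherwise. Accept if, for some $Y$,
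the loop ends without abandoning $Y$.

On acceptance, $\M(X)$ is a solution by Lemma~\ref{frame}. Conversely,
let $\N$ be a solution and $Y$ the set of its named types. Initially
$X$ contains all the types realized in $\N$. As long as it does,
Lemma~\ref{copy} shows that $H$ is true at all their copies. So none of
them is ever deleted, $Y$ is not abandoned, and the algorithm accepts.

A set $Y$ is determined by the types of $O(n)$ nominals, so there are
$2^{O(n^3)}$ such sets. Each needs at most $2^{|P|}$ rounds. A round
evaluates the subformulae of $H$ bottom-up, on all $(k+1)$-tuples of
states, in time $2^{O(n^3)}$. Thus the problem is in \textsc{ExpTime}.
It is \textsc{ExpTime}-hard because satisfiability is already so for
the basic modal logic with the global modality \cite{price}.
\end{proof}

\section{The tableau calculus}\label{calculus}

In \cite{CM}, decidability takes the form of a terminating calculus.
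Lemmas~\ref{frame} and~\ref{copy} give one as well, because they show
that $H$ has to be verified at only one state of each type.

\subsection{The rules}

A \emph{branch} is a finite set of ground \emph{statements} $a\at G$
and \emph{edges} $a\Rightarrow_Rb$, where $a\Rightarrow_{R^-}b$ is
identified with $b\Rightarrow_Ra$. A tableau for $(H,C)$ starts from
the branch that contains $c\at c$ for each nominal $c\in P$. It grows
by the rules of Table~\ref{rules}.

\begin{table}[htb]
\[
\begin{array}{c}
\dfrac{a\at(G\wedge G')}{a\at G,\ \ a\at G'}\ (\wedge)\qquad
\dfrac{a\at(G\vee G')}{a\at G\ \mid\ a\at G'}\ (\vee)\qquad
\dfrac{a\at(c\at G)}{c\at G}\ (@)\\[4ex]
\dfrac{a\at\binder x.G}{a\at G[a/x]}\ (\binder)\qquad
\dfrac{a\at\Diamond_RG}{a\Rightarrow_Rb,\ \ b\at G}\ (\Diamond)\qquad
\dfrac{a\at\E G}{b\at G}\ (\E)\\[4ex]
\dfrac{}{a\at\ell\ \mid\ a\at\neg\ell}\ (\mathsf{Cut})\qquad
\dfrac{}{a\at H}\ (\mathsf{Glob})
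\end{array}
\]
\caption{The rules. The nominal $a$ occurs in the branch, $b$ is fresh,
and $\ell\in P$.}\label{rules}
\end{table}

Let $\approx$ be the least equivalence on the nominals of a branch such
that $a\approx b$ whenever the branch contains $a\at b$. The branch is
\emph{closed} if it contains
\begin{enumerate}
\item[(i)] $a\at\neg b$, with $a\approx b$; or
\item[(ii)] $a\at p$ and $b\at\neg p$, with $a\approx b$; or
\item[(iii)] $a\at p$, $a\Rightarrow_Rb$ and $b\at\neg q$, with
$(p,R,q)\in C$.
\end{enumerate}
Otherwise it is \emph{open}. Only open branches are expanded.

\subsection{Blocking and other restrictions}

A nominal $a$ is \emph{decided} in a branch $\B$ if, for each $\ell\in
P$, either $a\at\ell$ or $a\at\neg\ell$ is in $\B$. Its \emph{type} is
then $\{\ell\in P\mid a\at\ell\in\B\}$. By (i) and (ii), this type
cannot change while the branch stays open. On each branch we require:
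\begin{description}
\item[R1.] Each statement is expanded at most once, and $\mathsf{Cut}$
is applied only if neither of its conclusions is present.
\item[R2.] $\mathsf{Glob}$ is applied only to decided nominals, and at
most once for each type.
\end{description}
A branch is \emph{complete} if no rule can be applied to it.

\begin{theorem}\label{tableaux}
In whatever order the rules are applied, tableau construction
terminates, with branches of size $2^{O(n^2)}$. The resulting tableau
has an open branch if and only if $\{F\}\cup\calA$ is satisfiable.
\end{theorem}

The proof is a direct verification, given in the Appendix.

\section{Examples}\label{examples}

\begin{example}
Let $\calA=\{\trans(r)\}$ and $F=\A G$, where
\[
G=\binder x.\Diamond_r\bigl(\neg x\wedge\binder y.\,
x\at\Diamond_r(\neg x\wedge\neg y)\bigr)
\]
asks for two successors other than the current state. Preprocessing
gives $H=(o\at o\at p)\wedge((o\at\neg p)\vee G)$ and $C=\emptyset$,
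with $k=2$. For $X=\{\{o,p\},\emptyset\}$, the interpretation $\M(X)$
has four states and $r$ holds between any two of them, so it is a
solution. With only one copy of each of these types, $G$ would be false.
\end{example}

\begin{example}
The first example of \cite{CM} is
$F=\Diamond_s\Diamond_sp\wedge\Box_s\neg p$ with
$\calA=\{\trans(r),\,r\sqsubseteq s,\,s\sqsubseteq r\}$. Here
\[
H=\bigl(o\at(\Diamond_s\Diamond_sp\wedge p_s)\bigr)\wedge
(\neg q\vee\neg p),
\]
and $C$ contains $(p_s,s,p_r)$ and $(p_r,s,q)$. A complete open branch
would contain $o\at p_s$, $o\Rightarrow_sa$, $a\Rightarrow_sb$ and
$b\at p$, for some $a$ and $b$. By $\mathsf{Cut}$ and (iii), it would
contain $a\at p_r$ and then $b\at q$. But some nominal of the same type
as $b$ receives $H$, and hence $\neg q$ or $\neg p$. So every branch
closes.
\end{example}

\section{Comparison with other works}\label{comparison}

The proof in \cite{CM} builds on that of \cite{CC13}. It blocks nodes
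up to a renaming of nominals, and the blocks change as the branch grows.
Termination is obtained by arranging the nodes in trees and bounding
their width and depth. Completeness is obtained by extending an open
branch through a possibly infinite sequence of renamings, and then
closing its relations under the assertions. None of these stages occurs
above. The finite model is written down at once, Lemma~\ref{frame}
accounts for the assertions, and the counting argument $(*)$ accounts
for the binder.

The individual tools are known. Replacing outer binders by nominals is
due to \cite{tCF}, and we use the form given in \cite{CM}. Naming
subformulae by fresh letters is the usual structural transformation.
The constraints $(p_S,R,p_T)$ express the propagation rule for
transitive roles of Horrocks and Sattler \cite{HS}, which reappears as
the $\trans$ rule of \cite{CM}. Compiling that rule into axioms is
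standard in description logics \cite{tobies}. The relations of $\M(X)$
adapt the largest filtration and Lemmon's transitive filtration (see
\cite[Section~2.3]{BRV}). Duplicating types, except those that must be
realized only once, is familiar from small models for two-variable
logic \cite{GKV}. The deletion loop is Pratt's elimination method
\cite{pratt}. The contribution of this work is the observation, made in
Lemma~\ref{copy}, that these tools suffice for the restricted binder,
so that neither guarded logic nor dynamic blocking is needed.

A related logic is the unary negation fragment with transitive
relations, constants and relation inclusions \cite{DK}. It cannot
express the inequalities that negated variables provide here, and it
lacks the finite model property. Other decidable uses of the binder,
under restrictions different from the present one, are studied in
\cite{marx,GS}.

\section{Concluding Remarks}\label{concl}

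Decidability of $\frag$, a tight complexity bound and a terminating
calculus all follow from one finite model construction. The
\textsc{ExpTime} bound improves the bound of \cite{CM}, and also the
\textsc{2-ExpTime} bound of \cite{tCF} for inputs without assertions.

The calculus of Section~\ref{calculus} is not the one of \cite{CM}. It
uses an analytic cut, and no claim is made about its practical
efficiency. The separate results of \cite{CM} on graded modalities have
not been considered here.

It is asked in \cite{CM} whether the pattern $\pat$ can be allowed when
the inner box applies to a negated variable. That question needs a
different method, since $\A\binder x.(\Diamond_r\neg
x\wedge\Box_r\neg x)$ together with $\trans(r)$ has only infinite
models.

\appendix
\section{Termination, soundness and completeness}

We prove Theorem~\ref{tableaux}. By Lemma~\ref{normal}, satisfiability
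of the input may be replaced by the existence of a solution of $(H,C)$.

\subsection{Termination}

By R2, $\mathsf{Glob}$ is applied at most $2^{|P|}$ times on a branch.
Every statement whose body is not a literal descends from one of these
applications through the first six rules. Each of those rules passes to
immediate subformulae, up to substitution of nominals for variables,
and by R1 it acts only once on a statement. So one application of
$\mathsf{Glob}$ gives rise to at most one statement for each occurrence
of a subformula in $H$.

Hence the first six rules are applied at most $|H|\,2^{|P|}$ times, and
the branch has at most $|P|+|H|\,2^{|P|}$ nominals. There are at most
$|P|$ cuts on each of them. Thus a branch takes $2^{O(n^2)}$ steps, and
since branching is binary, the tableau is finite.

\subsection{Soundness}

Let $\M$ be a solution. Call a branch \emph{true} if all its statements
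and edges hold in $\M$, for some interpretation of the nominals outside
$P$. The initial branch is true. Each rule applied to a true branch
produces at least one true branch: for $\Diamond$ and $\E$ let the
fresh nominal name a witness, and for $\mathsf{Glob}$ recall that $H$
holds everywhere. A true branch is open, since $\M$ respects $C$. So
the final tableau has an open branch.

\subsection{Completeness}

Let $\B$ be complete and open. Define an interpretation $\N$ whose
states are the $\approx$-classes $[a]$ of the nominals in $\B$. The
nominal $a$ names $[a]$. A letter $p$ is true just at the classes $[a]$
with $a\at p\in\B$, and $R$ consists of the pairs $([a],[b])$ with
$a\Rightarrow_Rb\in\B$.

If $a\at G\in\B$, then $G$ is true at $[a]$. This follows by induction
on the size of $G$. Positive literals hold by the definitions of $\N$
and $\approx$, and negative ones because (i) and (ii) do not occur. In
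every other case the corresponding rule has been applied.

Since $\mathsf{Cut}$ is no longer applicable, every nominal $a$ is
decided, and so its type in $\B$ is $\tp([a])$. As (iii) does not
occur, $\N$ respects $C$. Since $\mathsf{Glob}$ is no longer
applicable, each type realized in $\N$ is the type of some $a$ with
$a\at H\in\B$, and $H$ is true at that state $[a]$.

Let $X$ be the set of types realized in $\N$. By Lemma~\ref{copy}, $H$
is true at every state of $\M(X)$. By Lemma~\ref{frame}, $\M(X)$ is a
solution. \qed

\end{document}
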